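# Roughness and Energy of the Directed Polymer at the Directed Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider optimal directed paths on the square lattice with bond energies 0 and 1. We prove that at the directed percolation threshold their roughness equals the width of a critical percolation cluster, up to constant factors. The optimal energy at length $t$ has mean and variance of order $\log t$ and is asymptotically Gaussian. Below the threshold these statements hold up to the correlation length $\xi$, and the mean energy is of order $\log t+t/\xi$ at all lengths. For any energy distribution of finite mean with a critical atom at zero, we find the order of the mean optimal energy and the exact condition for it to stay bounded.

&nbsp;

A directed polymer at zero temperature selects the cheapest directed path through a random medium [1]. Directed percolation asks whether a path of zero cost exists. When a finite fraction of the bonds have zero energy, both problems live on the same sample, and one may ask how far the second determines the first.

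Take the sites $(x,s)$ with $x+s$ even, with bonds directed upward from $(x,s)$ to $(x\pm1,s+1)$. We call $s$ the level. Independently, each bond has energy 0 (open) with probability $p$ and energy 1 (closed) otherwise. Let $E_t$ be the least energy of a path from the origin to level $t$. There may be many optimal paths, and we write $x_-$ and $x_+$ for their extreme endpoints. Following [2], we measure the roughness by $D_0=|x_-+x_+|/2$, by $W_0=x_+-x_-$, and by $D_r$, the average of the endpoint distance $|x|$ over all optimal paths. Brackets denote the disorder average.

The percolation cluster of the origin reaches level $t$ exactly when $E_t=0$. The threshold satisfies $1/2<p_c\le2/3$ [3]. The longitudinal correlation length is defined by
$$1/\xi=-\lim_{t\to\infty}t^{-1}\log P(E_t=0),$$
and $\xi=\infty$ at $p_c$. We write $w_t$ for the critical width of Duminil-Copin, Tassion and Teixeira [4]. Up to constant factors, it is the mean position of the rightmost site at level $t$ of a critical cluster conditioned to reach that level. Numerically $w_t\sim t^{0.633}$.

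Lebedev and Zhang [5] proposed that the polymer has the percolation roughness for all $p\le p_c$. The simulations of Perlsman and Havlin [2] indicated that for large $t$ this is so only at $p_c$, with exponent $2/3$ elsewhere (see also [6]). They also indicated that below $p_c$ the energy per step is inversely proportional to the cluster length. Logarithmic growth of the energy as $p$ approaches $p_c$ was reported in [7].

Much less has been proved. For paths with both ends fixed on the axis at $p_c$, Yu Zhang [8] showed that the mean energy diverges and is $O(\sqrt t\log t)$, and conjectured that its order is $\log t$. Junge [9] gave a sufficient condition for bounded energy, assuming that a critical exponent exists, and left open a necessary and sufficient condition. Spece [10] recently determined the order of the energy per step of slightly tilted paths at $p_c$. For *undirected* paths, the mean, the fluctuations and the condition for bounded energy are known from [11], [12] and [13]. Those works rely on open circuits, along which a directed path cannot travel.

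Here we prove the following results. The notation $a\asymp b$ means $cb\le a\le Cb$, where the positive constants $c,C$ do not depend on $p$ or $t$. The number $t_*$ is another such constant.

1. For $1/2\le p\le p_c$ and $t_*\le t\le\xi$, hence for all large $t$ at $p_c$,
$$\langle D_0\rangle\asymp\langle W_0\rangle\asymp\langle D_r\rangle\asymp w_t .$$
Moreover, for $K\ge1$, with probability at least $1-Ce^{-cK}$, *every* optimal path satisfies $w_t/K\le\max|x|\le Kw_t$.

2. In the same range, $\operatorname{Var}E_t\asymp\log t$. Along any sequence of pairs $(p,t)$ in this range with $t\to\infty$, the variable $(E_t-\langle E_t\rangle)/\sqrt{\operatorname{Var}E_t}$ converges in law to a standard Gaussian.

3. For all $t\ge2$,
$$\langle E_t\rangle\asymp\begin{cases}\log t+t/\xi, & 1/2\le p\le p_c,\\ \log\min\{t,\,1/(p-p_c)\}, & p_c<p\le3/4.\end{cases}$$

4. Let the bond energies be independent and nonnegative, with finite mean $\mu$ and any distribution function $\Phi$ such that $\Phi(0)\ge p_c$. Put $\Phi^{-1}(u)=\inf\{x\ge0:\Phi(x)\ge u\}$. Then, with constants independent of $\Phi$,
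$$\mu+\langle E_t\rangle\asymp\mu+\sum_{2\le k\le\log_2t}\Phi^{-1}(p_c+2^{-k}).$$
The same holds for paths required to end at $(0,t)$, with $t$ even. Almost surely, $E_t$ stays bounded if and only if the infinite series converges.

Results 1 and 3 prove and sharpen the two findings of [2] that tie the polymer to percolation. Result 4 proves Conjectures 3, 4 and 5 of [8]. It also answers the question in [9]: the criterion is the one found in [13] for undirected paths. We do not prove the exponent $2/3$ away from $p_c$, nor the value $0.633$.

&nbsp;

We begin with the percolation estimates. A rectangle can be crossed vertically, from left to right, or from right to left, always by a directed path inside it. The *cost* of a crossing is the least energy of such a path. Let $V_p(m,n)$ and $H_p(m,n)$ be the probabilities of an open vertical and an open left-right crossing of $[0,m]\times[0,n]$, with noninteger arguments rounded up. We use five facts from [4], numbered as in the arXiv version.

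**(A)** (Theorem 1.3, Remark 2.5.) The integers $w_n$ tend to infinity. At $p_c$ and for large $n$, both $V(w_n,3n)$ and $H(3w_n,n)$ are at least $c$. For each $K>1$, both $V(Kw_n,n)$ and $H(w_n,Kn)$ are at most $1-c_K$.

**(B)** (Theorem 2.1.) For $\alpha=4/5$ there are $\varepsilon\in(0,1)$ and an increasing homeomorphism $g$ of $[0,1]$ such that, for all $p$,
$$\min\{V_p(m,3n),H_p(3m,n)\}\ge g\big(\min\{V_p(m,\alpha\varepsilon n),H_p(\alpha m,\varepsilon n)\}\big).$$

**(C)** (Lemma 2.4.) For $\Delta>\delta>1$ there is $C$ such that, for all $p$,
$$\max\{V_p(\Delta m,n),H_p(m,\Delta n)\}\le C\max\{V_p(\delta m,n),H_p(m,\delta n)\}.$$

**(D)** (Theorem 1.1.) At $p_c$, $P(E_n=0)\le n^{-\beta}$ for some $\beta\in(0,1)$.

**(E)** (Section 4.) Let $R_n$ be the rightmost position at level $n$ reached by open paths from the sites $x\le0$ of level 0, and let $R_n^+=\max(R_n,0)$. At $p_c$ and for large $n$, $\langle R_n^+\rangle\asymp w_n$ and $\langle R_{2n}^+\rangle\le(2-c)\langle R_n^+\rangle$.

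We round $w_n$ up to an even integer. Then (A) remains true with 3 replaced by 2. We also use the Harris inequality, by which increasing events are positively correlated, as are decreasing events.

Two paths that exchange their left-right order must share a site. This gives a *switching rule*. Suppose two paths span the levels $[s,s']$, one within the columns $[a,b]$ and the other within $[b,b']$. A left-right crossing of $[a,b']\times[s,s']$ meets the first by the time it reaches column $b$, and meets the second then or later. It can therefore be used to pass from the first path to the second. The mirror statement also holds.

Let $m,n$ be even. Cutting a rectangle into pieces with disjoint bonds gives
$$H_p(jm,n)\le H_p(m,n)^j,\qquad V_p(m,jn)\le V_p(m,n)^j.\tag{1}$$
Conversely, suppose $V_p(m,2n)\ge c$ and $H_p(2m,n)\ge c$. Take a chain of $m\times2n$ rectangles, each shifted by $(\pm m,n)$ from the previous one, and join their vertical crossings by the switching rule. The Harris inequality gives
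$$V_p(2m,jn)\ge c^{2j+4},\qquad H_p(jm,(j+3)n)\ge c^{2j+4}.\tag{2}$$

As also noted in [10], there is $a>0$ such that for large $n'\ge n$
$$c(n'/n)^a\le w_{n'}/w_n\le C(n'/n)^{1-a}.\tag{3}$$
Indeed, (A) and the first part of (1) give $w_n\le Cw_{n'}$ whenever $n\le2n'$. By (A) and the second part, $w_{n'}\ge2w_n$ once $n'/n$ exceeds a constant. Iterating this gives the lower bound, and iterating (E) gives the upper bound.

The first lemma extends (A) below $p_c$, up to the correlation length. For fixed $K$, say that a rectangle has *scale* $n$ if its width and height are within a factor $K$ of $w_n$ and $n$ respectively.

**Lemma 1.** *Let $1/2\le p\le p_c$.*

*(a) For all $t\ge1$, $\langle E_t\rangle\ge ct/\xi$.*

*(b) For $n\ge n_K$, each crossing of a rectangle of scale $n$ has positive cost with probability at least $c_K$. If also $n\le K\xi$, it has zero cost with probability at least $c_K$.*

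*Proof.* Fix a large even $n_0$. Let $\ell\le\infty$ be the least even $n\ge n_0$ for which some even $m\ge2$ satisfies
$$\max\{V_p(3m,n),H_p(m,n)\}\le0.01.\tag{4}$$
We show that $\ell\asymp\xi$.

Suppose $\ell<\infty$, and take the corresponding $m$. Let $T_i$ be the least energy from $[0,m)$ at level 0 to $[im,(i+1)m)$ at level $\ell$. For $|i|\ge2$ the path crosses $|i|-1$ disjoint strips of width $m$, so $\langle e^{-5T_i}\rangle\le0.02^{|i|-1}$. For $|i|\le1$ it either stays in $[-m,2m]$ or crosses one of two such strips, so $\langle e^{-5T_i}\rangle\le0.04$. These bounds sum to less than $1/e$. Summing over the intervals visited at levels $\ell,2\ell,\dots,k\ell$ and using independence, we get
$$\langle e^{-5E_{k\ell}}\rangle\le e^{-k}.$$
Hence $\xi\le\ell$, and Jensen's inequality gives $\langle E_t\rangle\ge\lfloor t/\ell\rfloor/5$.

Now let $n$ be even with $n_0\le n<\ell$. Put $v(m)=V_p(m,\alpha\varepsilon n)$ and $h(m)=H_p(\alpha m,\varepsilon n)$. For $m$ at least a large constant $m_0$, apply (C) with width $2\lceil\alpha m/2\rceil$, height $\lceil\alpha\varepsilon n\rceil$, $\delta=1.1$ and $\Delta=3/(\alpha\varepsilon)$. Since (4) fails at height $n$ for this width,
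$$\max\{v(m-1),h(m)\}\ge\eta$$
for a constant $\eta>0$.

Take the first $m\ge m_0$ with $h(m)<\eta$. It exists because $h$ eventually vanishes. Then $v(m-1)\ge\eta$. For large $n_0$ this forces $m>m_0$, so $h(m-1)\ge\eta$ as well. Apply (B) at width $m-1$, and round that width up to an even number $m_n$. This gives
$$V_p(m_n,2n)\ge c,\qquad H_p(2m_n,n)\ge c.\tag{5}$$
By (2), $P(E_{jn}=0)\ge c^{2j+4}/(m_n+1)$ for all $j$, so $\xi\ge c'n$. Since also $\xi\ge1$, we have $\ell\asymp\xi$. Part (a) follows, using $\langle E_t\rangle\ge(1-p)^2$ for $t<\ell$.

For (b), we first check that $m_n\asymp w_n$. The upper bounds in (A) hold for all $p\le p_c$. Together with (1) and the second part of (5), they give $m_n\le Cw_n$. With the first part of (5), they give $m_n\ge w_{n'}$ for an even $n'$ close to a sufficiently small fixed fraction of $n$. So $m_n\ge cw_n$ by (3).

Consider a rectangle of scale $n$. Moving its sides by one unit in the unfavorable direction, we may assume that its corners are even. Take an even $n'$ close to $n/J$, with $J$ large in terms of $K$. By (3), the rectangle is wider than $w_{n'}$ and higher than $n'$, by bounded factors. So (A) at $n'$ gives the first claim.

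If $n\le K\xi$, then $n'<\ell$, so (5) holds at $n'$. By (3), $2m_{n'}$ is less than the width of the rectangle, and $m_{n'}/n'\ge cJ^aw_n/n$. For large $J$ the chains in (2), with bounded $j$, therefore provide the vertical and the horizontal crossings. ∎

The next bound is a standard one. It is applied to critical directed crossings in [10].

**Lemma 2.** *In a finite directed graph with independent energies 0 and 1, the least energy $Y$ of a path between two given sets satisfies $P(Y\ge j)\le P(Y\ge1)^j$.*

*Proof.* Suppose $Y\ge j$. For $0\le i<j$, consider the bonds leaving the set of sites that can be reached with energy at most $i$. They are closed, and their starting sites have least energy exactly $i$. These $j$ sets of bonds are thus disjoint, and each one certifies that $Y\ge1$. The van den Berg–Kesten inequality [14] bounds the probability of such a disjoint occurrence by the product of the probabilities. ∎

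Thus every crossing cost at a scale $n_K\le n\le K\xi$ has an exponential tail, uniformly in $n$ and $p$.

&nbsp;

We can now prove Result 1. Write $w=w_t$ and $\tau=\lfloor t/2\rfloor$.

Let $Y$ be the cost of the vertical crossing of $[0,w]\times[0,t]$, and let $K$ be an integer. An optimal path that reaches column $(K+1)w$ meets the cheapest such crossing by the time it first reaches column $w$. By optimality it spends at most $Y$ afterwards. But it still has to cross the $K$ strips $[jw,(j+1)w]\times[0,t]$, $1\le j\le K$. These independently have positive cost with probability at least $c$. So either $Y\ge cK/2$, or fewer than $cK/2$ strips have positive cost. Both events are exponentially unlikely in $K$. By symmetry, this proves the upper bound on $\max|x|$, and hence the upper bounds on the three means.

For the lower bounds, take the cheapest crossings of three rectangles:

- vertical, of $[-w,0]\times[0,\tau]$;
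- vertical, of $[2w,3w]\times[0,t]$;
- left-right, of $[-w,3w]\times[0,\tau]$.

Let $Y'$ be their total cost. By the switching rule they contain two paths that start on either side of the origin and coincide from level $\tau$ to level $t$. Every path from the origin meets one of the two by level $\tau$, at a site with $-w\le x\le3w$. An optimal path spends at most $Y'$ after that site.

Suppose an optimal path stays in $|x|<w/K$. We may assume $K\le w\le t$, since $\max|x|\ge1$. Above level $\tau$ the path crosses at least $cK-1$ disjoint slabs of this strip, each of height $n=2\lceil t/K\rceil$. By (3) their width is at most $Cw_n$, so they independently have positive cost with probability at least $c$. (If $n$ is bounded, so is the width, and this is immediate.) Comparing their total cost with $Y'$ bounds the probability by $Ce^{-cK}$, as before.

To control the endpoints, require that $Y'=0$ and that there be

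- no open right-left crossing of $[-2w,-w]\times[0,t]$;
- no open vertical crossing of $[-2w,2w]\times[\tau,t]$;
- no open right-left crossing of $[w,2w]\times[\tau,t]$.

These three rectangles share no bond with the previous three. By Lemma 1 and the Harris inequality within each group, the whole event has probability at least $c$. On it, every optimal path is open after its meeting site. From there the first condition keeps it to the right of $-2w$. The second then forces it beyond $2w$ at some level in $[\tau,t]$. The third prevents it from returning to $w$. So all optimal endpoints exceed $w$, and $D_0,D_r\ge w$.

Finally, require instead that $Y'=0$, that $[0,3w]\times[\tau,t]$ have an open right-left crossing, and that $[0,w]\times[\tau,t]$ have an open vertical crossing. This has probability at least $c$. From its meeting site, an optimal path can then be continued at no cost to an endpoint in $[0,w]$ and to one in $[2w,3w]$. Hence $W_0\ge w$, and Result 1 is proved.

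&nbsp;

We turn to the energy. The aim is to write $E_t$ as a sum of independent contributions from different scales, with an error of order one at each junction.

Let $t_k=t_0\Lambda^k$ and $u_k=w_{t_k}$. By (3) we can fix an integer $\Lambda\ge2$ such that $2u_k\le u_{k+1}\le Cu_k$. We shall next fix a large integer $A\ge\sup_k2u_{k+1}/u_k$. Last we fix an even $t_0$, so large that $2u_1\le t_1$ and that Lemma 1 applies to the rectangles below. Upper bounds on costs are used only at scales up to a constant times $\xi$.

Let $\pi_k$ be a cheapest vertical crossing of $P_k=[u_k,2u_k]\times[0,t_{k+1}]$, and let $z_k$ be its site at level $t_k$. A left-right crossing of $Q_k=[u_k,2u_{k+1}]\times[t_k,t_{k+1}]$ switches from $\pi_k$ to $\pi_{k+1}$. So one can go from $z_k$ to $z_{k+1}$ with energy at most $Y_k$, the sum of the costs of $P_k$, $Q_k$ and $P_{k+1}$. We call the resulting path the *spine*.

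The $P_k$ have disjoint bonds, and so do the $Q_k$. Hölder's inequality therefore gives $\lambda>0$, independent of $A$ and $t_0$, such that
$$\langle e^{\lambda(Y_j+\dots+Y_{j+d-1})}\rangle\le2^d.\tag{6}$$

Let $B_0$ be the origin. For $k\ge1$ let $B_k=[-Au_k,Au_k]\times[0,t_k]$, and let $\partial B_k$ consist of its top and its two lateral sides. For $i<j$, let $X_{ij}$ be the least energy of a path from $B_i$ to $\partial B_j$. It depends only on the bonds of $B_j$ that are not in $B_i$. Consequently the variables belonging to nonoverlapping index intervals are independent, and
$$X_{il}\ge X_{ij}+X_{jl}\qquad(i<j<l).$$

For every integer $M$ and all $p\le p_c$, with no restriction involving $\xi$,
$$P(X_{k,k+1}\ge M)\ge c_M\quad\text{once $t_k$ is large in terms of $M$.}\tag{7}$$
To see this, divide the region between $B_k$ and $B_{k+1}$ into $M$ shells by evenly spaced nested boxes. A path through a shell crosses one of its two lateral rectangles outward, or its top rectangle vertically. By Lemma 1 and the Harris inequality, all three have positive cost with probability bounded below. Different shells are independent, which gives (7). We take $t_0$ large enough that the case $M=1$ holds for all $k\ge1$.

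The main step is a reverse inequality for $X_{il}$. The difficulty is that the outer optimal path may run off sideways at a low level, where the inner one cannot reach it. We let the spine pursue it. For large $A$, running sideways costs more per scale than the pursuit does.

**Lemma 3.** *For $0\le i<j<l$ and $t_l\le\xi$, the error $G=X_{il}-X_{ij}-X_{jl}\ge0$ satisfies $\langle e^{cG}\rangle\le C$.*

*Proof.* For $k\ge1$, call the rectangles $\pm[Au_k,2Au_k]\times[0,t_{k+1}]$ the walls. Let $F_k$ be the total cost of the following crossings:

- the vertical crossings of the two walls, of $P_{k-1}$ and of $P_{k+1}$;
- the horizontal crossings, in both directions, of $[-2Au_k,2Au_k]\times[t_{k-1},t_k]$ and of $[-2Au_k,2Au_k]\times[t_k,t_{k+1}]$.

The $F_k$ have uniform exponential tails, with constants depending on $A$. They have two properties.

(i) *Every path from $B_k$ to $\partial B_{k+1}$ has a site from which $z_{k+1}$ can be reached with energy at most $F_k$.* Follow each wall up to level $t_k$, and then switch to $\pi_{k+1}$. This gives two paths in $B_{k+1}$ that enclose $B_k$ and end at $z_{k+1}$. The given path must meet one of them. With $F_0=t_1$, property (i) also holds for $k=0$.

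(ii) *Every path that starts at or below level $t_{k-1}$ and visits the top of $B_k$ has a site, at level at least $t_{k-1}$, that can be reached from $z_{k-1}$ with energy at most $F_k$.* Start from $z_{k-1}$ along $\pi_{k-1}$, and switch to either wall by level $t_k$. These two paths coincide at level $t_{k-1}$ and enclose the top of $B_k$. The given path must meet one of them.

Let $Z_k$ be the smaller of the costs of the outward crossings of $\pm[Au_{k-1},Au_k]\times[0,t_k]$. The $Z_k$ depend on disjoint sets of bonds. Each of these rectangles contains $\lfloor A/2\rfloor$ disjoint strips of width $u_k$. By (A), we can fix $A$ so large that
$$\langle e^{-\lambda Z_k}\rangle\le2(1-c+ce^{-\lambda})^{\lfloor A/2\rfloor}\le1/8.\tag{8}$$

Let $\gamma$ and $\gamma'$ be paths attaining $X_{ij}$ and $X_{jl}$. Let $b$ be the first index in $\{j+1,\dots,l\}$ for which the first visit of $\gamma'$ to $\partial B_b$ is on the top. Put $b=l+1$ if there is none. For $j<k<b$, the path $\gamma'$ reaches a lateral side of $B_k$. So by level $t_{b-1}$ it has spent at least $Z_{j+1}+\dots+Z_{b-1}$.

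Follow $\gamma$, divert it to $z_j$ by (i), and follow the spine to $z_{b-1}$. If $b\le l$, join $\gamma'$ by (ii) and follow it to its end. The part of $\gamma'$ below level $t_{b-1}$ is not used. If $b=l+1$, we are already at $z_l\in\partial B_l$, and no part of $\gamma'$ is used. In both cases
$$G\le F_{j-1}+F_b+S_b,\qquad S_b=\sum_{k=j+1}^{b-1}(Y_{k-1}-Z_k).$$

For a fixed value $b=j+1+d$, the bounds (6) and (8) and the Cauchy–Schwarz inequality give $\langle e^{\lambda S_b/2}\rangle\le2^{-d}$. Bound $e^{\theta G}$ by the sum over all possible $b$, and apply Hölder's inequality to each term. For a small constant $\theta\le\lambda/6$ we obtain
$$\langle e^{\theta G}\rangle\le C\sum_{d\ge0}2^{-2\theta d/\lambda}<\infty.\qquad∎$$

To prove Result 2, define $N\asymp\log t$ by $t_N\le t<t_{N+1}$. Property (i) and the crossing $\pi_N$ give
$$0\le E_t-X_{0N}\le F_{N-1}+\text{cost}(P_N).\tag{9}$$
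So it suffices to treat $X_{0N}$.

Let $s_q(d)$ be the largest $L^q$ norm of $X_{ij}-\langle X_{ij}\rangle$ over $0\le i<j\le N$ with $j-i\le d$. We have $s_4(1)\le C$, because $X_{01}\le t_1$ and $X_{i,i+1}\le\text{cost}(P_i)$ for $i\ge1$. Splitting an index interval in two and using independence and Lemma 3, we find
$$s_2(2d)\le2^{1/2}s_2(d)+C,\qquad s_4(2d)\le2^{1/4}s_4(d)+6^{1/4}s_2(d)+C.$$
Iterating the first inequality and then the second gives
$$s_2(d)\le s_4(d)\le C\sqrt d.\tag{10}$$
In particular $\operatorname{Var}X_{0N}\le CN$.

For the lower bound, let $1\le k\le N-2$. Two applications of Lemma 3 give
$$\langle X_{0N}\rangle\le\langle X_{0k}\rangle+\langle X_{k+1,N}\rangle+C_1.$$
Fix an integer $M\ge C_1+1$, and let $I_k$ be the indicator of $X_{k,k+1}\ge M$. When $I_k=1$ we have $X_{0N}\ge X_{0k}+M+X_{k+1,N}$, and the two outer terms are independent of $I_k$. Conditioning on $I_k=1$ therefore raises the mean of $X_{0N}$ by at least 1. This says that $\operatorname{Cov}(X_{0N},I_k)\ge\langle I_k\rangle$. The $I_k$ are independent, so for large $N$ Bessel's inequality and (7) give
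$$\operatorname{Var}X_{0N}\ge\sum_k\frac{\operatorname{Cov}(X_{0N},I_k)^2}{\operatorname{Var}I_k}\ge\sum_k\langle I_k\rangle\ge cN.$$
Here the sums run over those $k$ to which (7) applies.

The Gaussian limit now follows by a block argument of the kind used in [15] for thin cylinders. Split $[0,N]$ into $J=\lfloor N^{1/4}\rfloor$ nearly equal intervals, and let $S$ be the sum of the corresponding independent variables $X_{ij}$. By Lemma 3 and (9), $\|E_t-S\|_2\le CJ=o(\sqrt N)$. Hence $\operatorname{Var}S/\operatorname{Var}E_t\to1$. By (10), the centered fourth moments of the summands add up to at most $CN^2/J=o((\operatorname{Var}S)^2)$. Lyapunov's central limit theorem applies to $S$, and Result 2 follows.

&nbsp;

Next we prove Result 3 for $p\le p_c$. Since $E_t\ge\sum_{k<N}X_{k,k+1}$ and $\langle E_t\rangle\ge(1-p)^2$, the bound (7) gives $\langle E_t\rangle\ge c\log t$. Lemma 1(a) gives $\langle E_t\rangle\ge ct/\xi$.

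For the upper bound, $E_t\le t$ suffices when $\min(t,\xi)<t_1$. Otherwise take $k$ with $t_k\le\min(t,\xi)<t_{k+1}$. Going to $z_1$ and then along the spine to $z_k$ has mean energy at most $Ck\le C\log t$. Continue as in (2), with rectangles of size $u_k\times2t_k$ that alternate between the columns $[u_k,2u_k]$ and $[2u_k,3u_k]$. Reaching level $t$ takes at most $Ct/t_k\le C(1+t/\xi)$ crossings, and each has bounded mean cost. This proves the upper bound.

Thus the energy per step is of order $1/\xi$, which is the law found in [2] with the cluster length read as $\xi$. The linear term dominates only from $t$ of order $\xi\log\xi$ onward, so $t\gg\xi$ alone is not enough.

&nbsp;

It remains to treat general distributions. Write the bond energies as $\Phi^{-1}(U)$, with independent variables $U$ uniform on $(0,1)$. Put $\varphi(y)=\Phi^{-1}(p_c+2^{-y})$ for $y\ge2$. This function is nonincreasing, and $\varphi\le12\mu$ because $p_c+1/4\le11/12$.

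We need crossings on which only a few bonds have $U>p_c$, and on which those bonds have $U$ very close to $p_c$. We obtain them from the Schramm–Steif inequality [16], whose short proof we repeat for biased bonds. The link between noise sensitivity and crossing probabilities in a random subgraph is known from undirected percolation [17].

**Lemma 4.** *There is $\kappa>0$ such that, for $n\ge n_K$, each crossing of a rectangle of scale $n$ has mean cost at most $C_K[\varphi(\kappa\log_2n)+\mu n^{-\kappa}]$.*

*Proof.* Call a bond open if $U\le p_c$. Open bonds have zero energy. Let $f$ be the indicator of an open crossing, so that $\langle f\rangle\ge c$ by Lemma 1.

Choose uniformly a row of the rectangle for a vertical crossing, or a column for a horizontal one. Explore all open paths in the rectangle forward and backward from that line. This determines $f$. A bond at distance $d$ from the line is examined only if an open path of length at least $d$ begins or ends at one of its endpoints. Average over the line and use (D) and (3). Each bond is then examined with probability at most $\delta=Cn^{-4\kappa}$, where $4\kappa=a\beta$.

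Expand $f=\sum_S\hat f(S)\chi_S$, where $\chi_S$ is the product of the centered and normalized open indicators of the bonds in $S$. Let $f_j$ be the part with $|S|=j\ge1$, and let $\mathcal G$ be the information obtained in the exploration. Given $\mathcal G$, the unexamined bonds keep their original law. Substituting the examined values into $f_j$ does not change the coefficients of the unexamined sets of size $j$. So $\operatorname{Var}(f_j\mid\mathcal G)$ is at least the sum of $\hat f(S)^2$ over those sets. Averaging gives
$$\|\langle f_j\mid\mathcal G\rangle\|_2^2\le j\delta\|f_j\|_2^2.$$
Since $\|f_j\|_2^2=\langle f\,\langle f_j\mid\mathcal G\rangle\rangle$, the Cauchy–Schwarz inequality yields $\|f_j\|_2^2\le j\delta$.

Put $p'=p_c+n^{-\kappa}$. Let $\Gamma$ be the graph of bonds in the rectangle with $U\le p'$, and let $q=\langle f\mid\Gamma\rangle$. The correlation coefficient $\rho$ of the events $U\le p_c$ and $U\le p'$ satisfies
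$$1-\rho^2=\frac{p'-p_c}{p'(1-p_c)}\ge n^{-\kappa}.$$
Conditioning on $\Gamma$ maps $\chi_S$ to $\rho^{|S|}$ times the corresponding basis function at $p'$. Hence
$$\operatorname{Var}q=\sum_{j\ge1}\rho^{2j}\|f_j\|_2^2\le\frac{\delta}{(1-\rho^2)^2}\le Cn^{-2\kappa}.$$
By Chebyshev's inequality, $P(q<c/2)\le Cn^{-2\kappa}$.

Given $\Gamma$, its bonds are open independently. If $q\ge c/2$, Lemma 2 applied *inside* $\Gamma$ gives a crossing whose mean number of closed bonds is at most $2/c$. Each of them has energy at most $\Phi^{-1}(p')=\varphi(\kappa\log_2n)$.

If $q<c/2$, use a crossing of the whole rectangle with the least number $Y$ of closed bonds, chosen from the open configuration alone. Given that configuration and $\Gamma$, each closed bond has mean energy at most $12\mu$. Lemma 2 gives $\langle Y^2\rangle\le C$. So this case contributes at most $12\mu\langle Y^2\rangle^{1/2}P(q<c/2)^{1/2}\le C\mu n^{-\kappa}$. ∎

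We now prove Result 4. It is immediate for bounded $t$, so let $t_N\le t<t_{N+1}$ with $N$ large, increasing $t_0$ if necessary. The construction of the spine is valid for any nonnegative energies, and reaching $z_1$ has mean cost at most $C\mu$. Lemma 4 gives
$$\langle E_t\rangle\le C\mu+C\sum_{k=1}^{N}\varphi(\kappa\log_2t_k).\tag{11}$$

For the lower bound, apply (7) at $p_c$. With probability at least $c$, every path from $B_k$ to $\partial B_{k+1}$ uses a bond with $U>p_c$. The box $B_{k+1}$ has at most $Ct_{k+1}^2$ bonds. The probability that one of them has $p_c<U\le p_c+t_{k+1}^{-3}$ is thus at most $C/t_{k+1}\le c/2$. Therefore
$$P\big(X_{k,k+1}\ge\varphi(3\log_2t_{k+1})\big)\ge\frac c2,\qquad\langle E_t\rangle\ge\frac c2\sum_{k=1}^{N-1}\varphi(3\log_2t_{k+1}).\tag{12}$$

In (11), in (12) and in Result 4, the arguments of $\varphi$ form fixed arithmetic progressions with a number of terms of order $\log t$. Since $\varphi$ is nonincreasing and at most $12\mu$, each of the three sums, with $\mu$ added, is comparable to $\mu+\int_2^{2+\log t}\varphi(y)\,dy$. This proves the formula.

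If the series converges, the increasing sequence $E_t$ has bounded mean, and so is almost surely bounded. If it diverges, (12) and independence give $\sum_kX_{k,k+1}=\infty$ almost surely, so $E_t\to\infty$.

Fixing the endpoint at $(0,t)$ can only raise the energy. For the matching upper bound, take $k$ with $t_{k+1}\le t/2<t_{k+2}$ and follow the spine to $z_k$. Switch to a cheapest vertical crossing of $[2u_k,3u_k]\times[0,t]$, using a left-right crossing of $[u_k,3u_k]\times[t_k,t_{k+1}]$. Then reach $(0,t)$ by the same construction reflected under $s\mapsto t-s$. Lemma 4 applies to the three additional rectangles, so (11) still holds. This completes the proof of Result 4.

For bimodal energies with $p_c<p\le3/4$, we have $\varphi(k)=1$ when $2^{-k}>p-p_c$, and $\varphi(k)=0$ otherwise. Also $\mu\asymp1$ and $\langle E_t\rangle\ge1/16$. So the second line of Result 3 is a special case of Result 4.

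&nbsp;

To conclude, the polymer at $p_c$ has the geometry of critical directed percolation. If $\nu=\lim\log w_t/\log t$ exists, then $\langle D_0\rangle$, $\langle W_0\rangle$ and $\langle D_r\rangle$ all have exponent $\nu$. Without that assumption, Result 1 with $K=\log^2t$ and the Borel–Cantelli lemma show that $\log\max|x|/\log w_t\to1$ almost surely, uniformly over the optimal paths. The exponent of the energy fluctuations is $\omega=0$, whereas the ordinary directed polymer value is $1/3$. The preprint [10] shows that $w_t\ge ct^{1/2+c}$. Combined with that bound, which our proofs do not use, our results show that the polymer scaling relation $\omega=2\nu-1$ fails at the threshold.
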